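# When the strong rule for the lasso fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sequential strong rule, which discards predictors before each fit along a lasso path. The rule can discard a predictor wrongly, yet in experiments this almost never happens when the number of predictors $p$ far exceeds the sample size $n$. We prove that it is so for independent Gaussian predictors, and we locate the boundaries. With a response that is pure noise, some grid of penalties produces mistakes when $p$ lies between $n/(2\log n)$ and $n^{9/8}$, and no grid does outside this window, with probability tending to one. The guarantee above $n^{9/8}$ extends to sparse linear models. The exponent comes from an inequality that holds for every design.

*Key words:* Lasso, screening, solution path.

## 1. Introduction

We consider the lasso with a response $y\in\mathbb R^n$, $y\ne0$, and predictors $x_1,\dots,x_p\in\mathbb R^n$:

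$$
\min_\beta\ \tfrac12\|y-X\beta\|^2+\lambda\|\beta\|_1 .
$$

In practice this problem is solved over a decreasing grid of values of $\lambda$. Let $r(\lambda)$ be the residual at the solution. In moving from $\lambda_0$ to the next value $\lambda_1$, the *sequential strong rule* of Tibshirani et al. (2012) discards predictor $j$ if

$$
|x_j^Tr(\lambda_0)|<2\lambda_1-\lambda_0. \tag{1.1}
$$

The rule is used in `glmnet`. Unlike the "safe" rules [e.g., El Ghaoui et al. (2012), Fercoq et al. (2015), Wang et al. (2015)], it can discard a predictor whose coefficient at $\lambda_1$ is nonzero. Such a mistake is called a *violation*.

Tibshirani et al. (2012) found in simulations that violations occur mainly when $p$ is near $n$ and practically vanish when $p\gg n$. Their guarantee, however, requires $(X^TX)^{-1}$ to be diagonally dominant, and hence $p\le n$. They point out that the usual probabilistic arguments do not apply, since the active set and its signs are chosen by the data. Later work also relies on experiments for the rarity of violations [Lee and Breheny (2015), Larsson et al. (2020), Zeng et al. (2021)]. We know of no earlier bound on the probability of a violation along the path when $p>n$.

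In this paper we give such a bound and show that its exponent is exact. The reason for the rule's success turns out to be simple. To enter the model, a predictor needs a certain inner product with one unit vector. To enter unforeseen, it needs *three times* that inner product with another. For a Gaussian predictor, tripling a threshold raises its tail probability to roughly the ninth power. We restrict the probabilistic results to independent predictors and return to correlated designs in Section 5.

## 2. Violations along the dual path

Our analysis has three parts. We first express a violation in terms of the path computed without the offending predictor. We then bound how this path can move in one step. Finally, we count violations in Gaussian designs. All proofs are in the Appendix.

### 2.1. Defining violations via a held-out predictor

The residual is unique, and $\theta(\lambda)=r(\lambda)/\lambda$ is the projection of $y/\lambda$ onto

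$$
\mathcal P=\{\theta:|x_j^T\theta|\le1\text{ for all }j\}.
$$

It is nonzero, because $0$ is interior to $\mathcal P$. We call

$$
\alpha(\lambda)=\lambda/\|r(\lambda)\|
$$

the *entry level*. It is the absolute inner product of each active predictor with the unit vector along the residual.

For a step $\lambda_0>\lambda_1$, write $\Delta=\lambda_0-\lambda_1$, $t=\lambda_1/\lambda_0$, $r_i=r(\lambda_i)$ and $\alpha_i=\alpha(\lambda_i)$. Predictor $j$ *violates* the rule if (1.1) holds and some solution at $\lambda_1$ has $\beta_j\neq0$. Nothing is discarded when $t\le1/2$, so we may ignore such steps. Define the wedge

$$
W=\{x: x^Tr_1\ge\lambda_1,\ x^Tr_0<2\lambda_1-\lambda_0\}.
$$

A violating predictor lies in $W\cup-W$. The same is true of the wedge built from the residuals $r^{(j)}$ of the lasso without predictor $j$.

**Lemma 1.** *If $j$ violates the rule, then $|x_j^Tr_0^{(j)}|<2\lambda_1-\lambda_0$ and $|x_j^Tr_1^{(j)}|\ge\lambda_1$. The converse holds if the second inequality is strict.*

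### 2.2. A factor of three

Write $r_0=\kappa r_1+d$ with $d\perp r_1$. When $d\ne0$, set

$$
u=\frac{r_1}{\|r_1\|},\quad u'=\frac d{\|d\|},\quad b=\frac{\Delta+(\kappa-1)\lambda_1}{\|d\|},\quad \tau=\frac{\|d\|}{\kappa\|r_1\|}. \tag{2.1}
$$

**Lemma 2.** *In every lasso problem, $\alpha_1\le\alpha_0\le\alpha_1/t$ and $\kappa\geq1$. If $t>1/2$, then:*

*(i) There is a vector $e$, determined by the step and its two residuals, with $\|e\|\le1$ and $x^Te<-3\alpha_1$ for all $x\in W$.*

*(ii) $W$ is empty if $d=0$. Otherwise*

$$
W=\{x:x^Tu\ge\alpha_1,\ x^Tu'<-b-(x^Tu-\alpha_1)/\tau\},
$$

*where $b\ge\sqrt8\,\alpha_1$ and $\tau/b^2\le(\alpha_1^{-2}-\alpha_0^{-2})/6$.*

The proof starts from the two projection inequalities that Liu et al. (2014) use to build safe rules [see also Wang et al. (2015)]. They use these to locate the new solution from the old one. We eliminate $y$ and locate the old solution from the new.

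Part (i) already gives a guarantee that needs no assumption on the design.

**Theorem 1.** *A predictor of unit norm can violate the rule only if $\lambda_1<\|r(\lambda_1)\|/3$. The constant $1/3$ cannot be reduced.*

### 2.3. Counting violations in Gaussian designs

Our main bound holds in finite samples and does not depend on the number of grid points.

**Theorem 2.** *Let $n\ge2$. Suppose that $m\ge2n$ of the predictors are independent $N(0,I_n)$ vectors, independent also of $y$ and of the remaining predictors, which are arbitrary. Let the grid be any function of $y$ and the remaining predictors. If $V$ counts those of the $m$ predictors that violate the rule at some step, then*

$$
\mathbb EV\le C\,n\Big(\frac nm\Big)^{8}\log^{7/2}\Big(\frac{em}{n}\Big)
$$

*for an absolute constant $C$.*

Grids are often taken proportional to $\lambda_{\max}=\|X^Ty\|_\infty$. Removing a predictor that does not attain $\lambda_{\max}$ leaves such a grid unchanged. The same proof therefore covers these grids if we do not count the predictor attaining $\lambda_{\max}$.

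The next result shows that the exponent is correct and also describes the case $p<n$.

**Theorem 3.** *Let $X$ have independent $N(0,1)$ entries, let $y$ be independent of $X$, and let $V$ count all violating predictors. Fix $\varepsilon>0$, let $n\to\infty$, and take suprema over all grids that are functions of $y$.*

*(a) If $p\le(1-\varepsilon)n/(2\log n)$ or $p\ge n^{9/8+\varepsilon}$, then $\sup\mathbb P(V>0)\to0$.*

*(b) If $(1+\varepsilon)n/(2\log n)\le p\le n^{9/8-\varepsilon}$, then $\sup\mathbb P(V>0)\to1$.*

*(c) If $p=n^{\gamma+o(1)}$ with $\gamma>1$, then $\sup\mathbb EV=n^{9-8\gamma+o(1)}$.*

Theorem 2 allows any signal but counts only noise predictors. In a linear model we can handle the others too.

**Theorem 4.** *Let $y=X\beta^*+\sigma\xi$ with $\sigma>0$, where $X$ and $\xi$ have independent $N(0,1)$ entries, and let $S$ be the support of $\beta^*$. Suppose that $n^{9/8+\varepsilon}\le p\le n^{C}$ for constants $\varepsilon,C>0$, and that the grid is a function of $y$ with at most $n^{o(1)}$ points. Assume either*

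*(a) $|S|=o(\sqrt n)$, with coefficients of any size; or*

*(b) $|S|\le p/2$ and $n\|\beta^*\|_\infty^2/\sigma^2=o(\log n)$.*

*Then with probability tending to one, no predictor violates the rule at any step.*

## 3. Where the exponent 9/8 comes from

The following informal account may help in reading the proofs. At most $n$ of the $p$ predictors are active, so a new predictor exceeds the entry level with probability at most about $n/p$. Thus $e^{-\alpha^2/2}$ is at most about $n/p$ along the whole path. Reaching $3\alpha$ then has probability at most about $(n/p)^9$. Among $p$ predictors we expect $p(n/p)^9$ violations, which is small once $p\gg n^{9/8}$.

To see why nothing is lost, take a short step on a linear piece of the path. Let $\rho$ be the fraction of $\|r\|^2$ lying in the span of the active predictors. Then (2.1) gives

$$
b=\alpha\,\frac{1+\rho}{\sqrt{\rho(1-\rho)}}.
$$

Early in the path, $\rho$ is near $0$ and the residual changes slowly. Late in the path, $\rho$ is near $1$ and the residual shrinks with hardly any turning. At both extremes $b$ is large. Its minimum, $\sqrt8\,\alpha$, occurs at $\rho=1/3$. The path passes through this stage when about $n/\{4\log(p/n)\}$ predictors are active.

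For $n=100$, the window in Theorem 3 runs from about 11 to 178. The theorem is asymptotic, but this agrees with the experiments of Tibshirani et al. (2012), who saw violations for $p$ near 100 and none at $p=500$ or $1000$.

## 4. An example with four predictors

Let $n=4$ and let $x_1,x_2,x_3$ be the first three coordinate vectors. For $1/3<q<1/\sqrt3$, take

$$
x_4=(-q,-q,-q,\sqrt{1-3q^2}),\qquad y=(\tfrac32,\tfrac32,\tfrac32,y_4),
$$

with $\lambda_0=3/2$ and $\lambda_1=1$. Without $x_4$, the residual is $(\lambda,\lambda,\lambda,y_4)$ for $\lambda\le3/2$. Choose $y_4$ so that $x_4^Tr_1^{(4)}=1+(3q-1)/4$. Then

$$
x_4^Tr_0^{(4)}=\tfrac12-(3q-1)/4\in(0,\tfrac12),
$$

and $x_4$ violates the rule by Lemma 1.

As $q\downarrow1/3$, continuity of the lasso solution gives $r_1\to(1,1,1,\sqrt6)$, which has norm 3. This proves that the constant in Theorem 1 is sharp. Since $\lambda_0=\lambda_{\max}$ here, the nonsequential form of the rule fails in this example as well.

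## 5. Discussion

We have shown that the strong rule is reliable for $p\gg n$ because a violation requires three times the inner product that suffices for entry. For independent Gaussian predictors, this one inequality determines the exact exponent at which violations disappear.

Several questions remain. Lemma 2 holds for any design, but Theorems 2–4 use independence. They do not cover correlated predictors or dense strong signals, both of which appear in the original experiments. The lower bounds in Theorem 3 use a fine grid, and coarse grids may fail in a narrower window. Finally, if the threshold in (1.1) is replaced by $\lambda_1-k\Delta$, the same calculation turns the factor 3 into $2k+1$. This suggests that a smaller buffer would suffice when $p$ is very large.

## Appendix: Proofs

We write $\phi$ and $\bar\Phi$ for the standard normal density and upper tail. We use the following bound of Davidson and Szarek (2001). The singular values of an $N\times k$ standard Gaussian matrix, $k\leq N$, lie within $\sqrt k+s$ of $\sqrt N$ with probability at least $1-2e^{-s^2/2}$.

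### A.1. Proofs of Lemmas 1 and 2 and Theorem 1

*Proof of Lemma 1.* By the projection property, $r(\lambda)=r^{(j)}(\lambda)$ exactly when $|x_j^Tr^{(j)}(\lambda)|\le\lambda$. Also, if $|x_j^Tr(\lambda)|<\lambda$, then every solution has $\beta_j=0$ and $r(\lambda)=r^{(j)}(\lambda)$. Hence (1.1) is equivalent to the first inequality of the lemma.

If $|x_j^Tr_1^{(j)}|<\lambda_1$, the same two facts give $\beta_j=0$ in every solution at $\lambda_1$. If $|x_j^Tr_1^{(j)}|>\lambda_1$, then $r_1\ne r_1^{(j)}$, so every solution has $\beta_j\ne0$. ∎

*Proof of Lemma 2.* Write $\theta_i=\theta(\lambda_i)$. The projection inequalities are

$$
(y-\lambda_0\theta_0)^T(\theta_1-\theta_0)\le0,\qquad (y-\lambda_1\theta_1)^T(\theta_0-\theta_1)\le0.
$$

Adding them gives $(\theta_0-t\theta_1)^T(\theta_0-\theta_1)\le0$. Thus $\theta_0$ lies in the ball with diameter $[t\theta_1,\theta_1]$. With $\delta=(1-t)/2$, this says

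$$
\alpha_1\theta_0=(1-\delta)u+\delta e,\qquad\|e\|\le1. \tag{A.1}
$$

Put $e_1=e^Tu$, $e_2=\|e-e_1u\|$ and $c=1-\delta+\delta e_1\in[t,1]$. Then $t\le\|\alpha_1\theta_0\|\le1$ and $\kappa=c/t\ge1$, which proves the first claims.

For $x\in W$ we have $x^Tu\ge\alpha_1$ and $x^T\theta_0<2t-1=1-4\delta$. By (A.1),

$$
\delta\,x^Te<(1-4\delta)\alpha_1-(1-\delta)\alpha_1=-3\delta\alpha_1.
$$

This is (i).

The description of $W$ in (ii) follows by substituting $r_0=\kappa r_1+d$ into its definition. From (A.1),

$$
b=(3+e_1)\alpha_1/e_2,\qquad\tau=\delta e_2/c.
$$

Since $(3+e_1)^2\ge8(1-e_1^2)\ge8e_2^2$, we get $b\ge\sqrt8\,\alpha_1$. Next, $e_2^3\le(1-e_1)(1+e_1)$ and $(3+e_1)^2\ge8(1+e_1)$, so

$$
\frac{\tau}{b^2}\le\frac{\delta(1-e_1)}{8c\,\alpha_1^2}.
$$

Taking squared norms in (A.1) gives $\alpha_1^2/\alpha_0^2\le1-2\delta(1-\delta)(1-e_1)$. Combining these two bounds with $c>1/2$ and $1-\delta>3/4$ completes the proof. ∎

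*Proof of Theorem 1.* A violating predictor lies in $W\cup-W$, so Lemma 2(i) gives $1\ge|x_j^Te|>3\alpha_1$. Sharpness was shown in Section 4. ∎

### A.2. Proofs of Theorem 2 and Theorem 3(a)

Let $x\sim N(0,I_n)$ be independent of the wedge. Lemma 2(ii) and the bound $\int_b^\infty\bar\Phi\le\phi(b)/b^2$ give

$$
\mathbb P(x\in W\cup-W)\le2\int_0^\infty\phi(\alpha_1+s)\bar\Phi(b+s/\tau)\,ds\le\frac{\tau}{\pi b^2}e^{-(\alpha_1^2+b^2)/2}. \tag{A.2}
$$

Consequently,

$$
\mathbb P(x\in W\cup-W)\le\frac{\alpha_1^{-2}-\alpha_0^{-2}}{6\pi}\,e^{-9\alpha_1^2/2}. \tag{A.3}
$$

Because $\alpha$ is monotone, these bounds telescope. For any $a>0$, their sum over all steps with $\alpha_1\ge a$ is at most

$$
e^{-9a^2/2}/(6\pi a^2). \tag{A.4}
$$

To keep the entry level large, we use a theorem of Campi and Garatti (2008). Consider minimizing a linear function over a closed convex subset of $\mathbb R^D$, subject to $N\ge D$ independent and identically distributed closed convex constraints. Suppose that every finite collection of constraints gives a feasible set with nonempty interior and a unique solution. Then the conditional probability $U$ that the solution fails a new constraint satisfies

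$$
\mathbb P(U>s)\le\mathbb P\{\mathrm{Bin}(N,s)\le D-1\}.
$$

**Lemma 3.** *Suppose that $N\ge n+1$ predictors are independent $N(0,I_n)$ vectors, independent of $y$ and of the other predictors. Let $\alpha_*=\inf_{\lambda>0}\alpha(\lambda)$ and $U=2\bar\Phi(\alpha_*)$. Then*

$$
\mathbb EU^9\le\{(n+9)/N\}^9,\qquad\mathbb P(U>4n/N)\le e^{-n}.
$$

*Proof.* Condition on $y$ and the other predictors, and fix $\lambda$. The pair $(\theta(\lambda),\|y/\lambda-\theta(\lambda)\|^2)$ uniquely minimizes $s$ over

$$
\{(\theta,s):\theta\in\mathcal P,\ s\ge\|y/\lambda-\theta\|^2\}.
$$

The theorem applies with $D=n+1$, and a new constraint fails with probability $2\bar\Phi(\alpha(\lambda))$. Letting $\lambda\downarrow0$ and using monotonicity, we obtain

$$
\mathbb P(U>s)\le\mathbb P\{\mathrm{Bin}(N,s)\le n\}.
$$

Thus $U$ is stochastically smaller than a $\mathrm{Beta}(n+1,N-n)$ variable, which gives the moment bound. The tail bound is Chernoff's inequality. ∎

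*Proof of Theorem 2.* Fix one of the $m$ predictors and condition on all the other data. Let $\alpha_*$ and $U$ refer to the lasso without this predictor. By Lemma 1 and (A.4), it violates the rule with probability at most

$$
\min\{1,\ e^{-9\alpha_*^2/2}/(6\pi\alpha_*^2)\}.
$$

For $\alpha_*\ge1$ we have $e^{-\alpha_*^2/2}\le C\alpha_*U$ and $\alpha_*^2\le2\log(1/U)$. For $\alpha_*<1$, $U$ is bounded below. In both cases the probability is at most $CF(U)$, where $F(s)=s^9\log^{7/2}(e/s)$.

Since $F$ is increasing on $(0,1]$,

$$
F(U)\le\{(n/m)^9+U^9\}\log^{7/2}(em/n).
$$

Apply Lemma 3 with $N=m-1$ and sum over the $m$ predictors. ∎

*Proof of Theorem 3(a).* For $p\ge n^{9/8+\varepsilon}$, use Theorem 2 with $m=p$.

For the other range, consider a lasso problem with $k$ linearly independent predictors and any $L\ge\sqrt k/\sigma_{\min}(X)$. We claim that

$$
\|r_0-r_1\|\le L\Delta. \tag{A.5}
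$$

Let $\beta_i$ be the solutions and write $X^Tr_i=\lambda_is_i$, where $s_i$ is a subgradient of $\|\cdot\|_1$ at $\beta_i$. Monotonicity of subgradients gives

$$
\|r_0-r_1\|^2=(\lambda_0s_0-\lambda_1s_1)^T(\beta_1-\beta_0)\le\Delta\|\beta_1-\beta_0\|_1\le L\Delta\|r_0-r_1\|,
$$

which proves (A.5).

Now hold out predictor $j$. By (A.4), the steps with $\alpha_1\ge1/(3L)$ contribute at most $3L^2e^{-1/(2L^2)}/(2\pi)$ to its violation probability.

For the remaining steps, (A.5) gives $b\ge1/L$ and $\tau\le L\Delta/\|r_1\|$. Moreover,

$$
\alpha_0-\alpha_1=\frac{\Delta-\alpha_1(\|r_0\|-\|r_1\|)}{\|r_0\|}\ge\frac{2\Delta}{3\|r_0\|}\ge\frac{\Delta}{3\|r_1\|}.
$$

By (A.2), such a step contributes at most $3L^3(\alpha_0-\alpha_1)e^{-1/(2L^2)}/\pi$. These steps have $\alpha_0\le2\alpha_1<2/(3L)$, so their increments $\alpha_0-\alpha_1$ sum to at most $2/(3L)$. The total over all steps is therefore at most $2L^2e^{-1/(2L^2)}$.

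Outside an event of probability $2e^{-\sqrt n/2}$, we may take $L^2=(1+o(1))p/n$. Summing over $j$ gives $\mathbb EV\le n^{1-1/(1-\varepsilon)+o(1)}+o(1)\to0$. ∎

### A.3. Proof of Theorem 3(b) and (c)

By conditioning and rescaling, we may take $y$ to be a fixed unit vector. Define

$$
W^\circ=\{x:x^Tr_1>\lambda_1,\ |x^Tr_0|<2\lambda_1-\lambda_0\}.
$$

**Proposition 1.** *Suppose that $\log p/\log n\to\gamma\in[1,\infty)$, and fix $w>0$ with $\limsup wn/(p\log n)<1$. Put*

$$
\nu=1-\frac{\{1+4(\gamma-1)w\}^2}{2w}.
$$

*There are deterministic $\lambda_0>\lambda_1$ and a constant $c>0$ such that, with probability tending to one, at least $cp$ predictors are discarded and $W^\circ$ has standard Gaussian measure at least $n^{\nu-o(1)}/p$.*

*Proof.* **The step.** Let $\omega=w/\log n$ and define $a$ by $2p\bar\Phi(a)=n\omega$. Then $a$ is bounded away from zero, $a=O(\sqrt{\log n})$, and $a^2\omega\to A:=2(\gamma-1)w$. For $i=0,1$, set

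$$
h=\frac{(\log n)^{-1/4}}{a},\quad a_1=a,\quad a_0=a+h,\quad \omega_i=\frac{2p\bar\Phi(a_i)}n,\quad R_i=\frac1{1+\omega_i},\quad\lambda_i=a_iR_i.
$$

Since $ah\to0$ and $a<\phi(a)/\bar\Phi(a)<a+1/a$, we have $\omega_0/\omega\to1$ and

$$
R_0-R_1=O(ah\omega),\qquad a(R_0-R_1)=h(A+o(1)),\qquad\Delta=h(1+A+o(1)). \tag{A.6}
$$

We will also use $a\omega\to0$, $\omega/h\to0$ and $\omega/a=o(h\sqrt\omega)$.

**An approximate solution.** Write $x_j=z_jy+g_j$, where $z_j\sim N(0,1)$ and $g_j$ is an independent standard Gaussian vector in $y^\perp$. Let $G$ have columns $g_j$, and define

$$
\bar\beta^i_j=\frac{R_i}{n}\,\mathrm{sign}(z_j)(|z_j|-a_i)_+ .
$$

Given $|z_j|>a_i$, the excess $|z_j|-a_i$ is stochastically smaller than an exponential variable of rate $a$. Also $\mathbb E|z_j|(|z_j|-a_i)_+=2\bar\Phi(a_i)$. Chebyshev's inequality now gives, with probability tending to one,

$$
n\|\bar\beta^i\|^2\le3\omega/a^2,
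$$

and it also gives

$$
1-z^T\bar\beta^i=R_i+O_p(n^{-1/2}).
$$

Fix a large constant $M$ and let $B=\{j:|z_j|>a-M/a\}$. Then $|B|=O_p(n\omega)$. Since $G$ is independent of $z$,

$$
\|G_B^TG_B-nI\|=O_p(n\sqrt\omega).
$$

Let $\tilde\beta$ solve the lasso on the predictors in $B$ at $\lambda_i$, and put $D=\tilde\beta-\bar\beta^i$. The vector $R_iz_B-n\bar\beta^i$ equals $\lambda_i$ times a subgradient of $\|\cdot\|_1$ at $\bar\beta^i$. Comparing optimality conditions and using monotonicity of subgradients,

$$
\|X_BD\|^2\le(1-z^T\bar\beta^i-R_i)\,z_B^TD+D^T(nI-G_B^TG_B)\bar\beta^i.
$$

Here $|z_B^TD|\le\|X_BD\|$ and $\|D\|\le\|X_BD\|/\sigma_{\min}(G_B)$. It follows that $\|X_BD\|=O_p(\omega/a)$. The residual of the restricted problem is therefore

$$
r_i=R_iy-G\bar\beta^i+O_p(\omega/a), \tag{A.7}
$$

with the error measured in Euclidean norm.

We check that this is also the residual of the full problem, using a primal–dual witness as in Wainwright (2009). With probability tending to one, the component of $r_i$ orthogonal to $y$ has norm at most $2\sqrt\omega/a$, and

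$$
|z_jy^Tr_i|\le\lambda_i-M/(2a)\quad\text{for all }j\notin B.
$$

The vectors $g_j$, $j\notin B$, are independent of $(z,G_B)$. On this event, the probability that some $|g_j^Tr_i|$ exceeds $M/(2a)$ is at most $2p\exp\{-M^2/(32\omega)\}$. This tends to zero if $M^2>32w\gamma$. Thus (A.7) holds for the full problem.

**The wedge.** Between the two thresholds, coordinate $j$ of the soft-thresholded vector changes by $\min\{h,(|z_j|-a)_+\}$ in absolute value. Also $|R_0-R_1|\sqrt\omega/a=o(h\sqrt\omega)$. Hence $n\|\bar\beta^1-\bar\beta^0\|^2=h^2\omega(1+o_p(1))$. By (A.7),

$$
r_0-r_1=\{R_0-R_1+O_p(\omega/a)\}\,y+v,\qquad v\perp y,\quad\|v\|=h\sqrt\omega\,(1+o_p(1)).
$$

Furthermore, $r_1=R_1y+O_p(\sqrt\omega/a)$. Taking the inner product of these two expressions and using (A.6), we find

$$
(\kappa-1)\lambda_1=h(A+o_p(1)).
$$

The component of $d=r_0-\kappa r_1$ orthogonal to $y$ is then $v+o_p(h\sqrt\omega)$, because either $A=0$ or $a\to\infty$. Its component along $y$ is of smaller order, because $d\perp r_1$. Thus

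$$
\|d\|=h\sqrt\omega\,(1+o_p(1)),\qquad b=\frac{1+2A+o_p(1)}{\sqrt\omega},\qquad\alpha_1=a(1+o_p(1)).
$$

With probability tending to one, $(\log n)^{-2}\le\tau\le1$ and $\|d\|<\lambda_1-\Delta$.

Consider the set on which $0<x^Tu-\alpha_1<\tau$ and $-b-2<x^Tu'<-b-1$. It lies in $W$ by Lemma 2(ii), and on it

$$
x^Tr_0\ge\lambda_1-\Delta-2\|d\|>-(\lambda_1-\Delta).
$$

It therefore lies in $W^\circ$. Since $\phi(a)=n^{1+o(1)}/p$, its measure is at least

$$
\tau\,\phi(\alpha_1+\tau)\,\phi(b+2)=n^{\nu+o_p(1)}/p.
$$

**The discarded set.** With probability tending to one, $J=\{j:|z_j|\le a/2\}$ contains a fixed positive fraction of the predictors. Given $z$, the vector $G\bar\beta^0$ is independent of $G_J$. By (A.7) and $n\omega\le p$,

$$
\sum_{j\in J}(x_j^Tr_0-R_0z_j)^2=O_p\{p\omega+(n+p)\omega^2\}=o_p(p).
$$

All but $o_p(p)$ members of $J$ thus have $|x_j^Tr_0|\le3a/4<2\lambda_1-\lambda_0$. ∎

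*Proof of Theorem 3(b).* By passing to subsequences, we may assume that $\log p/\log n\to\gamma\in[1,9/8)$. Take $w=2$ if $\gamma>1$, and $w=(1+\varepsilon/2)/2$ if $\gamma=1$. In both cases Proposition 1 applies with $\nu>0$. Use its step.

A fixed set $J$ is the discarded set exactly when the residual at $\lambda_0$ of the lasso on $X_{J^c}$ satisfies (1.1) for $j\in J$ and for no other $j$. That residual then equals $r_0$. So, given the discarded set and the retained predictors, the discarded predictors are independent Gaussian vectors conditioned on (1.1).

Let $\tilde r_1$ be the residual at $\lambda_1$ computed from the retained predictors. It is fixed by this conditioning. If there is no violation, then $\tilde r_1=r_1$, and no discarded predictor lies in the set $W^\circ$ built from $(r_0,\tilde r_1)$. This set is contained in the slab (1.1). Each discarded predictor therefore falls in it with conditional probability at least its Gaussian measure. By Proposition 1,

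$$
\mathbb P(V=0)\le o(1)+\big(1-n^{\nu-o(1)}/p\big)^{cp}\to0.\qquad∎
$$

*Proof of Theorem 3(c).* The upper bound is Theorem 2. For the lower bound, apply Proposition 1 to $p-1$ predictors with $w=1/\{4(\gamma-1)\}$, which gives $\nu=9-8\gamma$. By Lemma 1, each of the $p$ predictors violates the rule at that step with probability at least $n^{\nu-o(1)}/p$. ∎

### A.4. Proof of Theorem 4

Theorem 2 handles the predictors outside $S$. Fix $j\in S$ and put

$$
v=y-X_{-j}\beta^*_{-j}=\beta_j^*x_j+\sigma\xi.
$$

This vector is independent of $X_{-j}$. Given $(X_{-j},y)$, the predictor $x_j$ is Gaussian with mean

$$
\mu=\beta_j^*v/(\sigma^2+\beta_j^{*2})
$$

and covariance at most $I_n$. By Lemma 3, outside an event of probability $e^{-n}$, the entry level of the lasso without $j$ always exceeds a deterministic $\underline\alpha$ with

$$
\underline\alpha^2=(2-o(1))\log(p/n).
$$

**Case (b).** Outside an event of exponentially small probability, $\|\mu\|=o(\sqrt{\log n})$. By Lemmas 1 and 2(i), the conditional probability of a violation at any one step is at most

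$$
2\bar\Phi(3\underline\alpha-\|\mu\|)=(n/p)^{9-o(1)}.
$$

Summing over predictors and steps gives a total that tends to zero.

**Case (a), large penalties.** Let $\lambda^*=8\sigma\sqrt{n\log p}$, and let $P_T$ denote projection onto the span of $X_T$. With probability tending to one, the following all hold:

- $\sigma_{\min}(X_S)\ge\sqrt n/2$;
- $\|P_{S\setminus\{k\}}x_k\|^2\le C'(|S|+\log p)$ for every $k$;
- $|x_k^T(I-P_S)y|\le\lambda^*/2$ for every $k\notin S$.

Put $L=2\sqrt{|S|/n}$. Since $|S|=o(\sqrt n)$, we have $L\max_k\|P_{S\setminus\{k\}}x_k\|\to0$.

The residual $r^S$ of the lasso on $X_S$ satisfies $(I-P_S)r^S=(I-P_S)y$ and $\|P_Sr^S\|\le L\lambda$. Hence $|x_k^Tr^S|<\lambda$ for all $k\notin S$ and $\lambda\ge\lambda^*$. For these penalties the full and restricted problems have the same solutions.

Suppose that $j\in S$ violates the rule at a step with $\lambda_1\ge\lambda^*$. By Lemma 1, the residuals of the lasso on $S\setminus\{j\}$ satisfy $|x_j^T(r_0-r_1)|>\Delta$. But $r_0-r_1$ lies in the span of those predictors, and it has norm at most $L\Delta$ by (A.5). Thus $|x_j^T(r_0-r_1)|=o(\Delta)$, a contradiction.

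**Case (a), small penalties.** The remaining steps have $\lambda_0\le2\lambda^*$. We work with the lasso without $j$ and write $\hat v=v/\|v\|$. Fix $0<\eta\le1/6$. We claim that, with probability $1-O(1/n)$, for all $\lambda\le2\lambda^*$,

$$
\hat v^T\theta(\lambda)\ge(1-3\eta)\|\theta(\lambda)\|,\qquad\alpha(\lambda)\le C_1\sqrt{\log n}, \tag{A.8}
$$

where $C_1$ does not depend on $\eta$. Each Gaussian estimate in the proof of this claim fails with probability $O(1/n)$.

For $k\ne j$, write $x_k=z_k\hat v+g_k$ with $g_k\perp\hat v$. Set

$$
\bar a=(1+\eta)\sqrt{2\log(p/n)},\qquad B=(S\setminus\{j\})\cup\{k\ne j:|z_k|>\bar a\},
$$

$$
\ell=\min\{\|v\|/\lambda,\ (1-\eta)/\bar a\}.
$$

Then $|B|\le3n^{1-\eta/4}$, $\max_k|z_k|=O(\sqrt{\log n})$ and $\|v\|\ge\sigma\sqrt n/2$. In particular, $1/\ell=O(\sqrt{\log n})$ uniformly in $\eta$.

Let $\theta^\dagger=\ell\hat v+\zeta$, where $\zeta\perp\hat v$ has minimum norm subject to

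$$
x_k^T\theta^\dagger=\mathrm{sign}(\beta^*_k)\quad\text{for }k\in B,
$$

with $\mathrm{sign}(0)=0$. We can write $\zeta=\zeta_1+\ell\zeta_2$, where $\zeta_1$ and $\zeta_2$ depend only on $(v,z,G_B)$. Since $\sigma_{\min}(G_B)\ge\sqrt n/2$, both have norm $O(n^{-\eta/9})$. Independence gives $\max_{k\notin B,\,k\neq j}|g_k^T\zeta_i|=o(1)$ for $i=1,2$. As $\ell\bar a\le1-\eta$, the point $\theta^\dagger$ is dual feasible.

Now put $D=\theta(\lambda)-\theta^\dagger$. Feasibility of $\theta(\lambda)$ gives $(X_{-j}\beta^*_{-j})^TD\le0$. The projection inequality therefore yields

$$
\|D\|^2\le(\|v\|/\lambda-\ell)\,\hat v^TD-\zeta^TD.
$$

If the first term on the right is nonpositive, then $\|D\|\le\|\zeta\|=o(\ell)$, and (A.8) follows. Otherwise $\hat v^T\theta(\lambda)>\ell=(1-\eta)/\bar a$. Together with $\|\theta(\lambda)\|\le1/\underline\alpha$, this again gives (A.8).

Finally, condition on $(X_{-j},y)$ and assume (A.8). By Lemmas 1 and 2(ii), a violation requires both

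$$
\frac{|x_j^Tr_0|}{\|r_0\|}<C_1\sqrt{\log n}\qquad\text{and}\qquad|x_j^Tu'|>\sqrt8\,\underline\alpha.
$$

Since $\mu$ is parallel to $v$, (A.8) gives $|\mu^Tr_0|/\|r_0\|\ge\|\mu\|/2$ and $|\mu^Tu'|\le\sqrt{6\eta}\,\|\mu\|$.

Let $C_2=2C_1+4$. If $\|\mu\|\ge C_2\sqrt{\log n}$, the first requirement has probability at most $1/n$. Otherwise the second has probability at most

$$
2\bar\Phi\big(\sqrt8\,\underline\alpha-C_2\sqrt{6\eta\log n}\big).
$$

Because $4\underline\alpha^2\ge(1+8\varepsilon-o(1))\log n$, this is at most $1/n$ for small $\eta$ and large $n$. There are at most $n^{1/2+o(1)}$ pairs consisting of a predictor in $S$ and a step, so a union bound completes the proof. ∎
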